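# A Dichotomy for Subsumption in Conjunctive Coalgebraic Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subsumption under general TBoxes is tractable in $\mathcal{EL}$. It becomes intractable when disjunction is added, and also when diamonds are replaced with boxes, as in $\mathcal{FL}_0$. We show that these are the only two sources of intractability in finitely based conjunctive logics with unary monotone operators, relational or not. Such a logic either has polynomial-time subsumption, even with greatest fixpoints in the TBox, or encodes disjunction and is coNP-hard, or encodes $\mathcal{FL}_0$ and is ExpTime-hard. For logics given by finitely many axioms, we can decide which case applies. For a single operator, no finiteness assumption is needed: over every set functor, the logic is ExpTime-hard unless the operator is constant or obeys exactly the laws of a (possibly serial) diamond. We also determine all tractable choices of operators in the conjunctive alternating-time $\mu$-calculus with general TBoxes.

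## 1 Introduction

Conjunction and diamonds, the constructors of the description logic $\mathcal{EL}$, admit subsumption checking in polynomial time under general TBoxes [1, 4], also in the presence of greatest fixpoints [13]. Small changes destroy this property. Adding disjunction makes the problem ExpTime-complete [1], and so does using boxes instead of diamonds, which gives the logic $\mathcal{FL}_0$ [1, 12]. The border between these cases has mostly been charted one constructor at a time [1, 8, 9].

Gorín and Schröder [7] asked how common tractable conjunctive fragments are among modal logics at large, and how one can recognize them. Working in coalgebraic logic, they gave sufficient conditions for tractability and applied them to game logic and alternating-time logic. They left general TBoxes open, and noted that the exact relation between tractability and *convexity*, the absence of implicit disjunctions, was not understood.

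We answer these questions for general TBoxes. The answer involves two properties of entailment between formulas of modal depth one. One is convexity. The other is a *Helly property*: whatever modal atom follows from a conjunction of atoms follows from boundedly many of them. Our main result (Theorem 7.1) is the following.

> A finitely based conjunctive logic has polynomial-time subsumption if it is convex and has the Helly property. It is coNP-hard if it is not convex, and ExpTime-hard if it lacks the Helly property.

The dichotomy covers all logics given by finitely many depth-one axioms with a conjunction of atoms as antecedent and a positive consequent. For these, the criterion is decidable. It also covers every choice of operators in every logic with *definite* tableau rules, the format used in [7]. Throughout, operators are unary and monotone, and conjunctive formulas are satisfiable, as in $\mathcal{EL}$.

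The core of the proof is a gap theorem (Theorem 4.4). Recursive axioms can produce ever longer consequences, which may or may not follow from shorter ones by quite different derivations. We show that either all recursion can be eliminated, or the logic contains a *hidden box*, a fixed pattern of formulas that simulates the box of $\mathcal{FL}_0$. The gap relies on the finite basis: without one, the dichotomy fails unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

Our algorithm combines the canonical models of $\mathcal{EL}$ [1, 13] with the one-step materializations of [7]. Deriving hardness from non-convexity is an idea of [1]. Some proofs are only sketched in the main text; they are given in full in the appendix.

## 2 Preliminaries

We begin with the logics that serve as examples and then fix the general setting.

**Relational and probabilistic logics.** The conjunctive fragments of multimodal $K$ with only $\Diamond$ and with only $\Box$ are $\mathcal{EL}$ and $\mathcal{FL}_0$. The logic $KD$ is $K$ over serial frames. The graded operator $\Diamond_k$ means 'in more than $k$ successors', and $\Box_k$ is its dual. Over Markov chains, $P_{\ge p}$ means 'with probability at least $p$ in the next step'.

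**Monotone neighbourhood logic.** The logic $M$ interprets $\Box$ and its dual $\Diamond$ over upward closed families of neighbourhoods. Its serial version $M_s$ validates $\Box\top$ and $\Diamond\top$, and is the modal basis of game logic.

**Coalition logic.** Fix a finite nonempty set $N$ of agents. For $C\subseteq N$, the operator $[C]$ says that $C$ can enforce its argument in one round of a concurrent game, and $\langle C\rangle$ is its dual. Adding fixpoints gives the alternating-time $\mu$-calculus.

In general, we fix a functor $T:\mathsf{Set}\to\mathsf{Set}$ and a finite set $\Lambda$ of unary operators. Each $\heartsuit\in\Lambda$ is interpreted by a monotone predicate lifting. This is a relation $t\models\heartsuit Z$ between $t\in TX$ and $Z\subseteq X$ that is monotone in $Z$ and *natural*:
$$Tf(t)\models\heartsuit Z\iff t\models\heartsuit f^{-1}[Z].$$
We assume that some $t^\top\in T1$ satisfies $\heartsuit 1$ for all $\heartsuit\in\Lambda$. This amounts to satisfiability of all conjunctive formulas, and holds in all the above examples.

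As usual in description logic, there are infinitely many *names* $A,B,\dots$ and *roles* $r$. *Conjunctive formulas* are given by
$$\chi::=\top\mid A\mid\chi\wedge\chi\mid\heartsuit_r\chi\qquad(\heartsuit\in\Lambda).$$
A *model* consists of a set $X$, an interpretation of names by subsets of $X$, and a map $\xi_r:X\to TX$ for each role. We put $x\models\heartsuit_r\chi$ iff $\xi_r(x)\models\heartsuit[\![\chi]\!]$. A *$\nu$-formula* $\nu(x_0,\dots,x_n).(\chi_0,\dots,\chi_n)$ denotes the first component of the greatest solution of the equations $x_i=\chi_i$, where the $\chi_i$ are conjunctive. Nested greatest fixpoints reduce to this form in polynomial time [7].

A *(general) TBox* $\mathcal T$ is a finite set of inclusions $\chi\sqsubseteq\chi'$. We write $\mathcal T\models\chi\sqsubseteq\chi'$ if the inclusion holds in all models of $\mathcal T$. The problem of deciding this for conjunctive formulas is $\mathrm{Sub}(\Lambda)$. If $\nu$-formulas are also allowed on both sides of all inclusions, it is $\mathrm{Sub}^\nu(\Lambda)$.

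**Definition 2.1 (One-step logic).** Let $V$ be a finite set of variables. We write $\mathrm{Pos}(V)$ for the set of formulas over $V$ built with $\top,\bot,\wedge,\vee$, taken up to equivalence and ordered by entailment $\le$. We identify $\rho\in\mathrm{Pos}(V)$ with the upward closed set $\{U\subseteq V:U\models\rho\}$.

A *conjunctive one-step formula* $\phi$ is a finite set of atoms $\heartsuit a$ with $a\in V$, read conjunctively. We write $\phi\sqsubseteq_1\heartsuit\rho$, and say that $\phi\to\heartsuit\rho$ is *valid*, if for every interpretation of $V$ by subsets of a set $X$, every $t\in TX$ satisfying $\phi$ satisfies $\heartsuit\rho$. The same notation applies to disjunctions of atoms $\heartsuit\rho$.

Validity is preserved by substitution. By naturality, it suffices to test it on $X=\mathcal PV$, with $a$ interpreted as $\{U:a\in U\}$. Note that $\rho\ne\top$ iff $\emptyset\not\models\rho$.

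**Definition 2.2.**

1. $\Lambda$ is *convex* if $\phi\sqsubseteq_1\heartsuit_1\rho_1\vee\dots\vee\heartsuit_m\rho_m$ always implies $\phi\sqsubseteq_1\heartsuit_j\rho_j$ for some $j$.
2. A number $k\ge1$ is a *Helly number* of $\Lambda$ if $\phi\sqsubseteq_1\heartsuit\rho$ always implies $\phi_0\sqsubseteq_1\heartsuit\rho$ for some $\phi_0\subseteq\phi$ with $|\phi_0|\le k$. If such a number exists, $\Lambda$ has the *Helly property*.

There are only finitely many atoms $\heartsuit\rho$ over $V$. Hence, as observed in [7], $\Lambda$ is convex iff every $\phi$ has a *materialization*, that is, some $t_\phi\in T\mathcal PV$ such that $t_\phi\models\heartsuit\rho$ iff $\phi\sqsubseteq_1\heartsuit\rho$.

## 3 Finitely Based Logics

**Definition 3.1.** An *axiom* over a finite set $\Sigma$ of symbols has the form
$$H_1a_1\wedge\dots\wedge H_ma_m\to H'_1\sigma_1\vee\dots\vee H'_l\sigma_l,$$
where $m\ge0$, $l\ge1$, the $H_i,H'_j$ are in $\Sigma$, the $a_i$ are distinct, and $\sigma_j\in\mathrm{Pos}(\{a_1,\dots,a_m\})$. It is a *rule* if $l=1$.

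Given a set $\mathcal R$ of rules and $\phi$ over $V$, we write $\phi\vdash H\rho$ if $H\rho$ can be derived from the atoms of $\phi$ by

- *weakening*, from $H\rho$ to $H\rho'$ for $\rho\le\rho'$, and
- instances of rules in $\mathcal R$, with elements of $\mathrm{Pos}(V)$ substituted for their variables.

A set $\mathcal R$ of rules over some $\Sigma\supseteq\Lambda$ is a *basis* of $\Lambda$ if for $\phi$ over $\Lambda$ and $\heartsuit\in\Lambda$, we have $\phi\vdash\heartsuit\rho$ iff $\phi\sqsubseteq_1\heartsuit\rho$. We call $\Lambda$ *finitely based* if it has a finite basis.

Symbols outside $\Lambda$ are auxiliary and need no semantics. For finite $\mathcal R$, derivability is decidable, since $\Sigma\times\mathrm{Pos}(V)$ is finite.

Every set $\mathcal A$ of axioms determines a functor $T_{\mathcal A}$. An element of $T_{\mathcal A}X$ is a tuple $(\mathcal N_H)_{H\in\Sigma}$ of upward closed families of subsets of $X$ that satisfies all instances of $\mathcal A$, where $HZ$ is read as $Z\in\mathcal N_H$. The tuple of full families provides $t^\top$.

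**Proposition 3.2.** *Interpret $\Sigma$ over $T_{\mathcal A}$.*

1. *If $\mathcal A$ consists of rules, then every $\Lambda\subseteq\Sigma$ is convex and has basis $\mathcal A$.*
2. *If $\mathcal A$ is finite, then it is decidable whether $\Sigma$ is convex, and if so, a finite basis is computable.*

*Proof.* (1) Derivations are sound. Given $\phi$, let $\mathcal N_H$ consist of all supersets of sets $\rho$ with $\phi\vdash H\rho$. Since conclusions of rules are monotone, this defines an element of $T_{\mathcal A}\mathcal PV$. It satisfies exactly the derivable atoms, so it is a materialization.

(2) If $\Sigma$ is convex, then the antecedent of each axiom entails one of its disjuncts. Conversely, if this is so, the selected disjuncts form a set of rules that defines the same functor, and (1) applies. The condition is decidable because $T_{\mathcal A}\mathcal PV$ is finite and computable. ∎

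**Remark 3.3.** Any implication from a conjunction of atoms $Ha$ to a satisfiable positive formula of depth one is equivalent to finitely many axioms. Put the consequent in conjunctive normal form. Separate repeated variables on the left, using their disjunction on the right. Finally, replace variables that occur only on the right with $\bot$.

A second source of finite bases is the following. A *definite tableau rule* $\Gamma/\Delta$ consists of a finite set $\Gamma$ of atoms, over given operators and their duals, and a set $\Delta$ of variables of $\Gamma$. A possibly infinite set of such rules is *one-step sound and complete* if the following holds for every finite set $\Theta$ of atoms and every valuation $\tau$ in a nonempty set $X$:

> Some $t\in TX$ satisfies $\Theta$ iff $\bigcap_{a\in\Delta}\tau(h(a))\ne\emptyset$ for all rules $\Gamma/\Delta$ and all maps $h$ of variables with $\Gamma h\subseteq\Theta$.

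The logics $K$, $KD$, $M$, $M_s$ and coalition logic have such rule sets [5, 7].

**Proposition 3.4.** *In a logic with a one-step sound and complete set of definite tableau rules, every finite set $\Lambda$ of operators and duals is finitely based.*

*Proof (Sketch).* Every consequence is obtained by weakening one whose argument is a conjunction. These are described by downward closed sets of tuples of natural numbers, to which Dickson's lemma applies. ∎

## 4 Hidden Boxes

The box of $K$ collects any number of assumptions into a single argument. We now describe a weak form of this behaviour.

**Definition 4.1.** Let $\phi$ and $\rho$ be over $V$, and let $n\ge1$. Take disjoint copies $\{a^i:a\in V\}$ of $V$ for $i=1,\dots,n$, and let $\phi^i$ be the $i$-th copy of $\phi$. Put
$$\phi^{[n]}=\bigwedge_{i=1}^n\phi^i,\qquad \rho^{[n]}=\rho\big[(a^1\vee\dots\vee a^n)/a\big]_{a\in V}\ \vee\ \bigwedge_{i=1}^n\bigvee_{a\in V}a^i.$$
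The triple $(\phi,\heartsuit,\rho)$ is a *hidden box* if $\phi\not\sqsubseteq_1\heartsuit\rho$, but $\phi^{[n]}\sqsubseteq_1\heartsuit\rho^{[n]}$ for all $n\ge1$.

**Example 4.2.** In $K$, the triple $(\Box a,\Box,\bot)$ is a hidden box. Next, consider the logic with the single axiom
$$\heartsuit x\wedge\Box a\wedge\Box' b\to\heartsuit((x\wedge a)\vee b),$$
and let $\phi$ be its antecedent. Then $(\phi,\heartsuit,b)$ is a hidden box. Indeed, iterating the axiom yields $\heartsuit b^{[n]}$, while every argument of $\heartsuit$ derivable from $\phi$ lies above $x\wedge a$.

If $\Box'$ is replaced with $\Box$, the axiom is still recursive. But identifying $a$ with $b$ now shows that it is equivalent to $\heartsuit x\wedge\Box b\to\heartsuit b$, so $2$ is a Helly number.

**Lemma 4.3.** *If $\Lambda$ has the Helly property, then it has no hidden box.*

*Proof.* Let $k$ be a Helly number, and let $\phi^{[k+1]}\sqsubseteq_1\heartsuit\rho^{[k+1]}$. This entailment needs only a set $\phi_0$ of at most $k$ atoms, and $\phi_0$ misses some copy $j$. Substitute $\bot$ for each $a^j$, and $a$ for each $a^i$ with $i\ne j$. This turns $\phi_0$ into a subset of $\phi$, and $\rho^{[k+1]}$ into $\rho$. So $\phi\sqsubseteq_1\heartsuit\rho$. ∎

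The central result of the paper is the converse.

**Theorem 4.4 (Gap theorem).** *A finitely based $\Lambda$ has either the Helly property or a hidden box. Given a finite basis, one can decide which.*

We prove this by turning the basis into a tree grammar and eliminating its nonterminals one by one. Fix a finite basis $\mathcal R$ over $\Sigma$, an operator $\heartsuit\in\Lambda$, and a set $G\subseteq\Lambda$. The set $G$ will be the set of operators occurring in the premise of an entailment. Put $\gamma=\bigwedge_{\spadesuit\in G}\spadesuit g_\spadesuit$, with distinct variables $g_\spadesuit$.

**Definition 4.5.** The *nonterminals* are the elements of $\Sigma$ and a start symbol $S$. The *terminals* are symbols $\underline\spadesuit$ for $\spadesuit\in G$. A *grammar* is a finite set of productions
$$H\Leftarrow\sigma(s_1,\dots,s_m),$$
where $H$ is a nonterminal, each $s_i$ is a terminal or a nonterminal other than $S$, and $\sigma\ne\top$ is a positive formula in $m$ variables.

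An *$H$-tree* is a finite tree with such a production at its root and an $s_i$-tree as its $i$-th subtree. A $\underline\spadesuit$-tree is a single leaf. We give each terminal leaf of a tree $D$ its own fresh variable. Then $\phi_D$ is the set of atoms $\spadesuit a$, for the $\underline\spadesuit$-leaves with variable $a$, and $\sigma_D$ is the composite of the formulas in $D$. An $S$-tree $D$ is *valid* if $\gamma\wedge\phi_D\sqsubseteq_1\heartsuit\sigma_D$.

A grammar is *sound* if all its $S$-trees are valid. It is *complete* if, whenever $\phi\sqsubseteq_1\heartsuit\rho$ with $\rho\ne\top$ and $G$ is the set of operators in $\phi$, there are an $S$-tree $D$ and a map $h$ of variables such that $\phi_Dh\subseteq\phi$ and $\sigma_Dh\le\rho$.

Since no production uses $\top$, every $\sigma_D$ is false when all variables are false.

**Lemma 4.6.** *A sound and complete grammar is computable from $\mathcal R$.*

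*Proof.* Take the productions $S\Leftarrow a(\heartsuit)$ and $\spadesuit\Leftarrow a(\underline\spadesuit)$ for $\spadesuit\in G$, where $a$ is the one-variable identity. Further, for each rule $H_1a_1\wedge\dots\wedge H_ma_m\to H\sigma$ and each set $I\subseteq\{i:\gamma\vdash H_i\top\}$ with $\sigma_I:=\sigma[\top/a_i]_{i\in I}\ne\top$, take
$$H\Leftarrow\sigma_I\big((H_i)_{i\notin I}\big).$$
By induction, $\gamma\wedge\phi_D\vdash H\sigma_D$ for every $H$-tree $D$ with $H\in\Sigma$. This gives soundness.

For completeness, let $G$ be the set of operators in $\phi$. A first induction on derivations shows that $\phi\vdash H\rho$ implies $\gamma\vdash H\top$. A second one shows that if $\phi\vdash H\rho$ and $\rho\ne\top$, then $\phi_Dh\subseteq\phi$ and $\sigma_Dh\le\rho$ for some $H$-tree $D$ and some $h$. Assumptions and weakenings are immediate. If $\rho=\sigma(\rho_1,\dots,\rho_m)$ is obtained by a rule, use the production for $I=\{i:\rho_i=\top\}$. It is present by the first induction and because $\rho\ne\top$. ∎

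A *loop at $H$* is a production $p$ which, up to the order of its arguments, has the form $H\Leftarrow\sigma(H,s_2,\dots,s_m)$. Let $x$ be the first variable of $\sigma$. The loop is *idle* if $x\le\sigma$ or there is no $H$-tree. We write $p^\bot$ for the production
$$H\Leftarrow\sigma[\bot/x](s_2,\dots,s_m).$$
This production is stronger than $p$, and nothing in the basis justifies it. Nevertheless:

**Lemma 4.7 (Loop lemma).** *Let $p$ be a non-idle loop in a sound grammar. If adding $p^\bot$ destroys soundness, then $\Lambda$ has a hidden box.*

*Proof.* Among the invalid $S$-trees of the extended grammar, choose $D$ with the fewest nodes labelled $p^\bot$. There is at least one such node. Choose one, $v$, with no other below it, and let $D_2,\dots,D_m$ be its subtrees. Put $\phi=\gamma\wedge\phi_D$, and let $V$ be its set of variables. We show that $(\phi,\heartsuit,\sigma_D)$ is a hidden box. By the choice of $D$, we have $\phi\not\sqsubseteq_1\heartsuit\sigma_D$.

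Put
$$\alpha=\sigma(\top,\sigma_{D_2},\dots,\sigma_{D_m}),\qquad\beta=\sigma(\bot,\sigma_{D_2},\dots,\sigma_{D_m}).$$
Then $\beta$ is the formula of the subtree at $v$, and by monotonicity
$$\sigma(x,\sigma_{D_2},\dots,\sigma_{D_m})=\beta\vee(\alpha\wedge x).$$
Since $x\not\le\sigma$, the formula $\sigma$ is false when only $x$ is true. Hence $\emptyset\not\models\alpha$.

Fix $n\ge1$. As $p$ is not idle, the original grammar has an $H$-tree $E_0$. For $i=1,\dots,n$, let $E_i$ have root $p$ and subtrees $E_{i-1},D_2,\dots,D_m$. Replace the subtree of $D$ at $v$ with $E_n$. The resulting tree $D'$ has one node $p^\bot$ fewer than $D$, so it is valid.

Rename the variables of $\gamma\wedge\phi_{D'}$ as follows:

- in the copies of $D_2,\dots,D_m$ introduced by $E_i$, each variable $a$ becomes $a^i$;
- in $\gamma$ and outside $E_n$, each variable $a$ becomes $a^1$;
- the variable of each $\underline\spadesuit$-leaf of $E_0$ becomes $g_\spadesuit^1$.

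This maps $\gamma\wedge\phi_{D'}$ into $\phi^{[n]}$. Hence $\phi^{[n]}\sqsubseteq_1\heartsuit\theta$, where $\theta$ is $\sigma_{D'}$ after renaming. It remains to show that $\theta\le\sigma_D^{[n]}$.

Let $U\not\models\sigma_D^{[n]}$. Put $U_i=\{a\in V:a^i\in U\}$ and $\bar U=\bigcup_iU_i$. Then $\bar U\not\models\sigma_D$, and $U_j=\emptyset$ for some $j$. The truth values $e_i$ of the renamed formulas $\sigma_{E_i}$ under $U$ satisfy
$$e_i=\beta(U_i)\vee(\alpha(U_i)\wedge e_{i-1}).$$
If $\beta(\bar U)=0$, then all $\beta(U_i)$ are $0$, so $e_n\le\alpha(U_j)=0$. Thus $e_n\le\beta(\bar U)$ in any case. Each leaf $a$ outside $E_n$ is evaluated in $U_1\subseteq\bar U$. By monotonicity, $\theta(U)\le\sigma_D(\bar U)=0$. ∎

*Proof of Theorem 4.4.* For each pair $(\heartsuit,G)$, start from the grammar of Lemma 4.6, and treat each $H\in\Sigma$ in turn.

1. While there is a loop $p$ at $H$, delete it if it is idle, and otherwise replace it with $p^\bot$.
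2. Replace each production that has $H$ on its right by all productions obtained by substituting an $H$-production, with fresh variables, for each occurrence of $H$. Then delete the $H$-productions.

Both steps are effective. Step 1 terminates because it reduces the number of occurrences of $H$ on the right of $H$-productions. After step 2, the symbol $H$ is gone and never returns. Neither step introduces a production with formula $\top$.

Step 2 leaves the pairs $(\phi_D,\sigma_D)$ of $S$-trees unchanged. Step 1 preserves completeness, as follows.

- If there is no $H$-tree, then $p$ is never used.
- If $x\le\sigma$, then a node $p$ can be replaced with its first subtree.
- In the remaining case, a node $p$ can be relabelled $p^\bot$ and its first subtree dropped.

These operations only shrink $\phi_D$ and lower $\sigma_D$. Finally, soundness can be lost only by adding some $p^\bot$, and then Lemma 4.7 yields a hidden box.

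We end up with finitely many complete grammars whose productions all lead from $S$ to terminals. They have finitely many $S$-trees in total, and we can test each for validity using $\mathcal R$. If one is invalid, then $\Lambda$ has a hidden box.

Suppose that all are valid, and let $k$ be the largest number of terminal leaves in any of them. Let $\phi\sqsubseteq_1\heartsuit\rho$, and let $G$ be the set of operators in $\phi$. If $\rho=\top$, then substituting $\top$ for all variables shows that one atom per operator in $G$ suffices. Otherwise, completeness provides $D$ and $h$. Extend $h$ so that $\gamma h\subseteq\phi$. Then $(\gamma\wedge\phi_D)h$ is a subset of $\phi$ that entails $\heartsuit\rho$. So $\Lambda$ has the Helly property, with bound $k+|\Lambda|$.

By Lemma 4.3, the two outcomes exclude each other. ∎

## 5 Intractability

In this section and the next, $\Lambda$ need not be finitely based. We use variables also as names, and write $\phi_r$ for $\phi$ with all operators indexed by $r$. For a fixed $\rho\in\mathrm{Pos}(V)$, we let $\rho\sqsubseteq B$ abbreviate the inclusions $\bigwedge U\sqsubseteq B$ for $U\models\rho$.

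**Theorem 5.1.** *If $\Lambda$ is not convex, then $\mathrm{Sub}(\Lambda)$ is coNP-hard.*

*Proof.* Take a counterexample $\phi\sqsubseteq_1\bigvee_{j=1}^m\heartsuit_j\rho_j$ to convexity with $m$ minimal. Then $m\ge2$, and for $j=1,2$ some $t_j\in T\mathcal PV$ satisfies $\phi$ and refutes all disjuncts except the $j$-th.

Let $\delta$ be a propositional formula in disjunctive normal form over $p_1,\dots,p_n$. Represent the literals $p_i$ and $\neg p_i$ by names $P_i^+$ and $P_i^-$. Let $\mathcal T$ consist of
$$\rho_j\sqsubseteq Y_j\ \ (j\ge1),\qquad(\heartsuit_1)_{r_i}Y_1\sqsubseteq P_i^+,\qquad(\heartsuit_j)_{r_i}Y_j\sqsubseteq P_i^-\ \ (j\ge2),$$
and an inclusion $\kappa\sqsubseteq F$ for each disjunct $\kappa$ of $\delta$. We claim that $\mathcal T\models\bigwedge_i\phi_{r_i}\sqsubseteq F$ iff $\delta$ is a tautology.

A state satisfying $\phi_{r_i}$ satisfies $P_i^+$ or $P_i^-$, which proves 'if'. For the converse, take an assignment refuting $\delta$, and build a model on $\mathcal PV$ plus a root.

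- A state $U$ satisfies the names in $U$, those $Y_j$ with $U\models\rho_j$, all $P_i^\pm$, and $F$. Its transitions are arbitrary.
- The root satisfies exactly the $Y_j$ and the names of the true literals. Its $r_i$-transition is the image of $t_1$ if $p_i$ is true, and of $t_2$ otherwise.

By naturality, this is a model of $\mathcal T$ whose root refutes the subsumption. ∎

**Theorem 5.2.** *If $\Lambda$ has a hidden box, then $\mathrm{Sub}(\Lambda)$ is ExpTime-hard.*

*Proof (Sketch).* We reduce from $\mathcal{FL}_0$. Given a hidden box $(\phi,\heartsuit,\rho)$, we assert $\Box_rB$ by asserting a copy of $\phi_r$ whose variables imply $B$. We test $\Box_rA$ by testing $\heartsuit_r(\rho\vee A)$. The entailments $\phi^{[n]}\sqsubseteq_1\heartsuit\rho^{[n]}$ make all required tests succeed. A single countermodel to $\phi\sqsubseteq_1\heartsuit\rho$ makes all others fail. ∎

## 6 Tractability

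**Theorem 6.1.** *If $\Lambda$ is convex and has the Helly property, then $\mathrm{Sub}^\nu(\Lambda)$ is in P. The set of true subsumptions then depends only on the relation $\phi\sqsubseteq_1\heartsuit\rho$.*

*Proof (Sketch).* Let $k$ be a Helly number. We build a model whose states are the sets of at most $k$ names, together with one state satisfying everything. Transitions are given by materializations. We repeatedly evaluate the left-hand sides of the inclusions in this model and add the names that they demand. Every addition is sound in all models of the TBox, and the process stops after polynomially many rounds. ∎

## 7 The Dichotomy

Theorems 4.4, 5.1, 5.2 and 6.1 combine to give our main result.

**Theorem 7.1.** *Let $\Lambda$ be finitely based.*

1. *If $\Lambda$ is convex and has the Helly property, then $\mathrm{Sub}^\nu(\Lambda)$ is in P.*
2. *If $\Lambda$ is not convex, then $\mathrm{Sub}(\Lambda)$ is coNP-hard.*
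3. *If $\Lambda$ lacks the Helly property, then $\mathrm{Sub}(\Lambda)$ is ExpTime-hard.*

Part 2 needs no basis, so Propositions 3.2 and 3.4 give the following.

**Corollary 7.2.** *In each of the following cases, either $\mathrm{Sub}^\nu(\Lambda)$ is in P or $\mathrm{Sub}(\Lambda)$ is coNP-hard:*

1. *$\Lambda$ is the signature of a finite set of axioms;*
2. *$\Lambda$ is a subset of the signature of a finite set of rules;*
3. *$\Lambda$ is a finite set of operators and duals in a logic with one-step sound and complete definite tableau rules.*

*For convex $\Lambda$, and so always in case 2, coNP-hardness can be replaced with ExpTime-hardness. In cases 1 and 2, it is decidable whether $\Lambda$ is convex and has the Helly property.*

The bound in Theorem 7.1(2) is optimal. In $M$, the set $\{\Box,\Diamond\}$ is not convex, since $\Box\top\vee\Diamond\top$ is valid and neither disjunct is. Its subsumption problem is in coNP by [10].

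For one operator, we can drop all assumptions on the presentation. Consider the weak aggregation laws of Schotch and Jennings [17]:
$$\mathrm{Agg}_n:\qquad\heartsuit a_0\wedge\dots\wedge\heartsuit a_n\to\heartsuit\bigvee_{0\le i<j\le n}(a_i\wedge a_j)\qquad(n\ge0).$$
The law $\mathrm{Agg}_0$ is $\heartsuit a_0\to\heartsuit\bot$, which says that $\heartsuit$ ignores its argument.

**Theorem 7.3.** *Let $\Lambda=\{\heartsuit\}$, over any functor.*

1. *If $\mathrm{Agg}_0$ is valid, then $\mathrm{Sub}^\nu(\Lambda)$ is in P.*
2. *If no $\mathrm{Agg}_n$ is valid, then $\mathrm{Sub}^\nu(\Lambda)$ is in P. It coincides with the corresponding problem for $\mathcal{EL}$, over serial models if $\heartsuit\top$ is valid and over all models otherwise.*
3. *In all other cases, $\mathrm{Sub}(\Lambda)$ is ExpTime-hard.*

*Proof.* (1) All atoms are equivalent, so $\Lambda$ is convex with Helly number $1$.

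(2) Let $\phi=\heartsuit a_0\wedge\dots\wedge\heartsuit a_n$. Take a countermodel to $\mathrm{Agg}_n$, with all other variables interpreted as empty. If $a_i\not\le\rho$ for all $i$, then the extension of $\rho$ in this model is contained in that of $\bigvee_{i<j}(a_i\wedge a_j)$, so $\heartsuit\rho$ is false. Thus $\phi\sqsubseteq_1\heartsuit\rho$ iff $a_i\le\rho$ for some $i$, and the countermodel yields a materialization.

For empty $\phi$, take a countermodel to $\heartsuit\top$ if there is one, and otherwise one to $\heartsuit\bot$. With all variables empty, it refutes every atom except possibly $\heartsuit\top$, and again yields a materialization. So $\Lambda$ is convex with Helly number $1$, and has the same one-step consequences as $\Diamond$ in $K$ or $KD$. Apply Theorem 6.1.

(3) Let $n\ge1$ be least with $\mathrm{Agg}_n$ valid. Put $\phi=\bigwedge_{i=1}^n\heartsuit a_i$ and $\rho=\bigvee_{1\le i<j\le n}(a_i\wedge a_j)$. By minimality, $\phi\not\sqsubseteq_1\heartsuit\rho$, while $\mathrm{Agg}_n$ says that
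$$\heartsuit a_0\wedge\phi\sqsubseteq_1\heartsuit\big(\rho\vee(a_0\wedge(a_1\vee\dots\vee a_n))\big).$$
We have $\phi^{[1]}\sqsubseteq_1\heartsuit\rho^{[1]}$ by monotonicity. Substituting $\rho^{[l]}$ for $a_0$ and $a_i^{l+1}$ for the other $a_i$ gives the step from $l$ to $l+1$. So $(\phi,\heartsuit,\rho)$ is a hidden box. ∎

**Example 7.4.**

1. *Game logic.* In $M_s$, the set $\{\Box,\Diamond\}$ is convex [7]. Its tableau rules have at most two premises, so it has the Helly property. Hence conjunctive $M_s$ with greatest fixpoints, and with it conjunctive game logic without negated atoms, is tractable under general TBoxes.

2. *Alternating time.* In coalition logic, every set of operators is convex [7]. The premise of a tableau rule consists of atoms $[C_i]a_i$ with pairwise disjoint $C_i$, at most one atom $\langle D\rangle b$, and any number of atoms $\langle N\rangle c_j$ [5, 7]. So if $\Lambda$ omits $[\emptyset]$ and $\langle N\rangle$, then $|N|+1$ is a Helly number. These two operators are equivalent and satisfy $\mathrm{Agg}_1$ but not $\mathrm{Agg}_0$. Therefore *the conjunctive alternating-time $\mu$-calculus over $\Lambda$ with general TBoxes is in P if $\Lambda$ omits $[\emptyset]$ and $\langle N\rangle$, and ExpTime-hard otherwise.*

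3. *Probabilities.* For $0<p<1$, the operator $P_{\ge p}$ refutes every $\mathrm{Agg}_n$. To see this, put mass $p-\varepsilon$ on a point satisfying all $a_i$, mass $\varepsilon$ on a point satisfying only $a_i$ for each $i$, and the rest on a point satisfying none. So $\{P_{\ge p}\}$ is tractable, while $\{P_{\ge1}\}$ is ExpTime-hard. This contrasts with the subjective probabilities of Prob-$\mathcal{EL}$, where intermediate thresholds are intractable [8].

4. *Counting.* Each $\Diamond_k$ refutes all $\mathrm{Agg}_n$, by taking disjoint sets of successors. Each $\Box_k$ refutes $\mathrm{Agg}_0$ and satisfies $\mathrm{Agg}_{k+1}$, because at most $k(k+2)/(k+1)<k+1$ successors can falsify the argument of its conclusion. For $k<l$ and $n>2^l$, the entailment
$$\bigwedge_{i=1}^n\Diamond_ka_i\ \sqsubseteq_1\ \Diamond_l\bigvee_ia_i\ \vee\ \Diamond_k\bigvee_{i<j}(a_i\wedge a_j)$$
violates convexity. So a nonempty finite set of graded operators is tractable if it consists of one diamond, and coNP-hard otherwise.

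With several operators, some finiteness assumption is necessary.

**Proposition 7.5.** *There is a convex $\Lambda$, given by infinitely many rules, such that $\mathrm{Sub}(\Lambda)$ is undecidable but lies in P/poly. This problem is not in P, and is not coNP-hard unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.*

## 8 Conclusions

For finitely based conjunctive logics, tractability under general TBoxes is governed by two properties of the one-step logic. In particular:

- unless $\mathrm P=\mathrm{NP}$, convexity is necessary, and it is sufficient exactly when the logic has no hidden box;
- the criterion is decidable from a finite axiomatization;
- up to seriality, $\mathcal{EL}$ is the only tractable logic of a single non-constant operator;
- the tractable fragments of game logic and alternating-time logic found in [7] remain tractable under general TBoxes.

Earlier classifications vary other parameters: the Boolean connectives over a fixed relational semantics [2, 15], Horn conditions on Kripke frames in the full modal language [11], or the TBox in query answering [14]. Algebraically, a basis generates a many-sorted clone of monotone Boolean functions, and the one-operator case corresponds to a small part of Post's lattice [16]. The decidability part of Theorem 4.4 is reminiscent of boundedness for monadic Datalog [6], and its step 2 is the familiar elimination of nonterminals. Proposition 7.5 is in the spirit of the non-dichotomies of Bodirsky and Grohe [3].

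Our proof uses that a monotone function of one argument has the form $\beta\vee(\alpha\wedge x)$, and does not cover polyadic operators. We also leave open the extension to languages with $\bot$, and to fragments of logics with arbitrary Boolean axioms of rank one.

## A Appendix: Omitted Proof Details

### Proof of Proposition 3.4

Let $\phi\sqsubseteq_1\heartsuit\rho$ over $V$. Interpret $V$ in $\mathcal PV$ as usual, and a fresh variable $b$ as the complement of $\rho$. With $\bar\heartsuit$ the dual of $\heartsuit$, the set $\phi\cup\{\bar\heartsuit b\}$ is unsatisfiable under this valuation. So some rule $\Gamma/\Delta$ matches it, via a map $h$, with empty intersection.

The point $U=h[\Delta]\setminus\{b\}$ satisfies every variable in $U$. Hence $b\in h[\Delta]$ and $U\models\rho$. The intersection remains empty if $b$ is reinterpreted as the complement of $\bigwedge U$. Thus
$$\phi\sqsubseteq_1\heartsuit\textstyle\bigwedge U\quad\text{for some }U\models\rho.\tag{$*$}$$

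For $G\subseteq\Lambda$ and $\mathbf n\in\mathbb N^G$, let $R(G,\mathbf n,\heartsuit)$ be the rule
$$\bigwedge_{\spadesuit\in G}\big(\spadesuit g_\spadesuit\wedge\spadesuit a_{\spadesuit,1}\wedge\dots\wedge\spadesuit a_{\spadesuit,n_\spadesuit}\big)\to\heartsuit\bigwedge_{\spadesuit\in G}\bigwedge_{i=1}^{n_\spadesuit}a_{\spadesuit,i}.$$
Every entailment $\phi\sqsubseteq_1\heartsuit\rho$ is a weakened instance of a valid rule of this form. Indeed, separate repeated variables of $\phi$ as in Remark 3.3, and apply $(*)$. Then, in each atom $\spadesuit a$ with $a\notin U$, replace $a$ with $g_\spadesuit$.

For fixed $G$ and $\heartsuit$, the set of $\mathbf n$ giving valid rules is downward closed: substitute $g_\spadesuit$ for a variable and weaken. By Dickson's lemma, it is a finite union of sets $\{\mathbf n:\mathbf n\le\mathbf m\}$ with $\mathbf m\in(\mathbb N\cup\{\omega\})^G$.

Introduce auxiliary symbols $\spadesuit^*$ with the rules
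$$\spadesuit a\to\spadesuit^*a,\qquad\spadesuit^*a\wedge\spadesuit^*b\to\spadesuit^*(a\wedge b).$$
For each of the finitely many $G$, $\heartsuit$ and $\mathbf m$, add the rule $R(G,\mathbf m,\heartsuit)$, where an entry $m_\spadesuit=\omega$ contributes one premise $\spadesuit^*a_\spadesuit$ and one conjunct $a_\spadesuit$. These rules derive all valid $R(G,\mathbf n,\heartsuit)$, using $g_\spadesuit$ to fill unused premises. They are sound when $t\models\spadesuit^*Z$ is read as saying that $Z\supseteq Z_1\cap\dots\cap Z_l$ for some $l\ge1$ and sets $Z_i$ with $t\models\spadesuit Z_i$. So they form a finite basis. ∎

### Proof of Theorem 5.2

Subsumption in $\mathcal{FL}_0$ under general TBoxes is ExpTime-hard [1, 12]. By naming subformulas, we can assume that the query is $A_0\sqsubseteq B_0$ and that the TBox $\mathcal T$ consists of inclusions
$$\text{(i) }A_1\wedge\dots\wedge A_m\sqsubseteq B\ \ (m\ge0),\qquad\text{(ii) }A\sqsubseteq\Box_rB,\qquad\text{(iii) }\Box_rA\sqsubseteq B.$$
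We can also assume that $\mathcal T$ contains $\top\sqsubseteq E$ and $E\sqsubseteq\Box_rE$ for all its roles $r$, with $E$ an otherwise unused name. Let $W$ be the set of names in the instance. For $S\subseteq W$, put
$$S^r=\{B:(A\sqsubseteq\Box_rB)\in\mathcal T\text{ for some }A\in S\}.$$

Let $(\phi,\heartsuit,\rho)$ be a hidden box over $V$, with $V$ disjoint from $W$. Take fresh names $a^B$ and $\hat B$ for $a\in V$ and $B\in W$. Let $\phi^B$ be $\phi$ with each $a$ replaced by $a^B$. The TBox $\mathcal T'$ consists of

- the inclusions (i);
- $A\sqsubseteq\phi_r^B$ for each inclusion (ii);
- $\heartsuit_r\hat A\sqsubseteq B$ for each inclusion (iii);
- $a^B\sqsubseteq a$, $\ a^B\sqsubseteq B$, $\ B\sqsubseteq\hat B$ and $\rho\sqsubseteq\hat B$, for all $a\in V$ and $B\in W$.

For $S\subseteq W$, let $c(S)$ and $c'(S)$ be the sets of names in $W$ that subsume $\bigwedge S$ under $\mathcal T$ and $\mathcal T'$, respectively. Both $c$ and $c'$ are closure operators. We show that $B_0\in c(\{A_0\})$ iff $B_0\in c'(\{A_0\})$.

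*Suppose that $B_0\notin c'(\{A_0\})$.* Form a Kripke model on the $c'$-closed sets, in which $S$ satisfies its own elements and has the single $r$-successor $c'(S^r)$. It satisfies (i) and (ii).

For (iii), let $(\Box_rA\sqsubseteq B)\in\mathcal T$ and $A\in c'(S^r)$. Write $S^r=\{B_1,\dots,B_n\}$, where $n\ge1$ because $E\in S^r$. In any model of $\mathcal T'$, a state $y$ satisfying $\bigwedge S$ satisfies all $\phi_r^{B_i}$. Hence it satisfies $\heartsuit_r\rho^{[n]}$, with $a^i$ read as $a^{B_i}$. The first disjunct of $\rho^{[n]}$ implies $\rho$. The second implies $B_1\wedge\dots\wedge B_n$, and so $A$. Both therefore imply $\hat A$, and $y$ satisfies $\heartsuit_r\hat A$ and $B$. Thus $B\in S$.

So we have a model of $\mathcal T$, and its state $c'(\{A_0\})$ refutes the query.

*Suppose that $B_0\notin c(\{A_0\})$.* Choose $t\in T\mathcal PV$ satisfying $\phi$ but not $\heartsuit\rho$. Form a model on the pairs $(S,U)$ with $S$ a $c$-closed set and $U\subseteq V$. The state $(S,U)$ satisfies

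- the names in $S\cup U$;
- $a^B$ iff $a\in U$ and $B\in S$;
- $\hat B$ iff $B\in S$ or $U\models\rho$.

Its $r$-transition is $Tf(t)$, where $f(U')=(c(S^r),U')$.

The inclusions without operators clearly hold. If $(A\sqsubseteq\Box_rB)\in\mathcal T$ and $A\in S$, then $f^{-1}[\![a^B]\!]=\{U':a\in U'\}$, so $(S,U)\models\phi_r^B$.

Now let $(\Box_rA\sqsubseteq B)\in\mathcal T$. If $A\notin c(S^r)$, then $f^{-1}[\![\hat A]\!]=\rho$, so $(S,U)\not\models\heartsuit_r\hat A$. If $A\in c(S^r)$, then $\mathcal T\models\bigwedge S\sqsubseteq\Box_rA$, because $\Box_r$ preserves conjunctions, and so $B\in S$.

So we have a model of $\mathcal T'$, and its state $(c(\{A_0\}),\emptyset)$ refutes the query. ∎

### Proof of Theorem 6.1

Let $k$ be a Helly number. Let $\rho_k$ denote the disjunction of all $\bigwedge U$ with $U\models\rho$ and $|U|\le k$. We use the Helly property only through two facts:

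- **(F1)** $\phi\sqsubseteq_1\heartsuit\rho$ iff $\phi\sqsubseteq_1\heartsuit\rho_k$.
- **(F2)** It is decidable in polynomial time whether $\phi\sqsubseteq_1\heartsuit\rho$.

For both, note that $\phi_0\sqsubseteq_1\heartsuit\rho$ iff $\phi_0\sqsubseteq_1\heartsuit\rho'$, where $\rho'$ arises from $\rho$ by substituting $\bot$ for the variables outside $\phi_0$. If $|\phi_0|\le k$, then $\rho'\le\rho_k$, which gives (F1). Up to renaming, there are only finitely many such pairs $(\phi_0,\rho')$. So we can try all $\phi_0$ and consult a fixed table, which gives (F2).

*Normal form.* Using fresh names, make the query $A_0\sqsubseteq B_0$. Replace each inclusion $\chi\sqsubseteq\nu(x_0,\dots,x_n).(\chi_0,\dots,\chi_n)$ with $\chi\sqsubseteq x_0$ and the inclusions $x_i\sqsubseteq\chi_i$, treating the $x_i$ as fresh names. This is conservative by the Knaster–Tarski theorem. After naming subformulas of right-hand sides, all inclusions have the form $A\sqsubseteq\heartsuit_rB$ or $\chi\sqsubseteq A$, where $\chi$ may be a $\nu$-formula. Let $W$ be the set of names in the instance.

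*Candidate models.* Put
$$X=\{U\subseteq W:|U|\le k\}\cup\{\infty\},$$
ordered by inclusion with $\infty$ on top. Let $q:\mathcal PW\to X$ fix the sets of size at most $k$ and send all others to $\infty$. An *upset* is an upward closed subset $Z\subseteq X$ containing $\infty$. For such $Z$, put $\rho_Z=\bigvee_{U\in Z\setminus\{\infty\}}\bigwedge U$.

A *labelling* $L$ assigns to each name $A$ an upset $L(A)$ containing $\{A\}$. It determines the one-step formulas
$$\phi(U,r)=\{\heartsuit B:(A\sqsubseteq\heartsuit_rB)\in\mathcal T,\ U\in L(A)\}$$
over $W$. The model $C_L$ has carrier $X$ and interprets names by $L$. We put $\xi_r(U)=Tq(t_{\phi(U,r)})$, and let $\xi_r(\infty)$ be the image of $t^\top$ under the map $1\to X$ picking $\infty$.

For an upset $Z$, the set $q^{-1}[Z]$ is upward closed, and $(q^{-1}[Z])_k=\rho_Z$. So naturality and (F1) give
$$\xi_r(U)\models\heartsuit Z\iff\phi(U,r)\sqsubseteq_1\heartsuit\rho_Z,\qquad\text{and}\qquad\xi_r(\infty)\models\heartsuit Z.\tag{1}$$
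Since $\phi(U,r)$ grows with $U$, the modal operators map upsets to upsets. Computing greatest fixpoints by iteration from $X$, we see that all extensions $[\![\chi]\!]_{C_L}$ are upsets. By (1) and (F2), they are computable in polynomial time without knowing the $t_\phi$. Moreover, $C_L$ satisfies all inclusions $A\sqsubseteq\heartsuit_rB$ of $\mathcal T$, by (1) and $B\le\rho_{L(B)}$.

*The algorithm.* Start with $L(A)=\{U\in X\setminus\{\infty\}:A\in U\}\cup\{\infty\}$. While some inclusion $\chi\sqsubseteq A$ of $\mathcal T$ fails in $C_L$, add $[\![\chi]\!]_{C_L}$ to $L(A)$. After at most $|W|\cdot|X|$ rounds, $C_L$ is a model of $\mathcal T$. Accept iff $\{A_0\}\in L(B_0)$. If the algorithm rejects, then $C_L$ is a countermodel.

*Soundness.* Let $D$ be a model of $\mathcal T$, and write $Z^D=[\![\rho_Z]\!]_D$. We show that $L(A)^D\subseteq[\![A]\!]_D$ for all $A$ throughout the run. This holds initially. Since $Z\mapsto Z^D$ preserves unions, it suffices to show that the invariant implies
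$$([\![\chi]\!]_{C_L})^D\subseteq[\![\chi]\!]_D.\tag{2}$$

First let $\chi$ be fixpoint-free, with variables $x_i$ interpreted by upsets $Z_i$ in $C_L$ and by $Z_i^D$ in $D$. We use induction on $\chi$. The cases of names, variables, $\top$ and $\wedge$ are immediate.

For $\heartsuit_r\chi$, put $Z=[\![\chi]\!]_{C_L}$. Suppose that $\xi_r(U)\models\heartsuit Z$ and that $y\models\bigwedge U$ in $D$. By the invariant, $y$ satisfies all $A$ with $U\in L(A)$. As $D$ is a model of $\mathcal T$, the $r$-transition of $y$ satisfies $\phi(U,r)$. By (1), it satisfies $\heartsuit Z^D$, and $Z^D\subseteq[\![\chi]\!]_D$ by induction. So $y\models\heartsuit_r\chi$.

For a $\nu$-formula, let $(Z_i)$ be the greatest fixpoint in $C_L$. By the fixpoint-free case, $(Z_i^D)$ is a post-fixpoint in $D$. This proves (2).

If the algorithm accepts, then $[\![A_0]\!]_D\subseteq L(B_0)^D\subseteq[\![B_0]\!]_D$, as required. The algorithm accesses $\Lambda$ only through the test in (1), which proves the last claim of the theorem. ∎

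### Proof of Proposition 7.5

Let $Q$ be an undecidable set of positive integers. Let $J$ be the directed graph with edges $s\to0\to1\to2\to0$ and $2\to e$. Take operators $\Box_w$ for the five vertices $w$ of $J$, and one more operator $\heartsuit$. The set $\mathcal A$ contains

- for each $m\in Q$, with $w_1\dots w_l=s(012)^me$, the *path rule*
$$\bigwedge_{i=1}^l\Box_{w_i}a_i\to\heartsuit\bigvee_{i<l}(a_i\wedge a_{i+1});$$
- for each $m\ge1$, with $w_1\dots w_l=(012)^m$, the same rule with the additional disjunct $a_l\wedge a_1$.

Interpret the operators over $T_{\mathcal A}$. By Proposition 3.2(1), they form a convex set $\Lambda$ with basis $\mathcal A$.

Given $\phi$ and $\rho$, form a directed graph on the atoms $\Box_wa$ of $\phi$. It has an edge from $\Box_wa$ to $\Box_{w'}b$ iff $w\to w'$ in $J$ and $a\wedge b\le\rho$. No rule has $\heartsuit$ in its antecedent or a $\Box_w$ in its conclusion. So apart from weakenings of atoms of $\phi$, the only consequences of $\phi$ are the atoms $\heartsuit\rho$ for which this graph has a cycle, or a path of type $s(012)^me$ with $m\in Q$.

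Thus (F1) holds with $k=2$. In an acyclic graph, only $m\le|\phi|$ can occur, so (F2) holds given the advice $Q\cap\{1,\dots,|\phi|\}$. The algorithm of Theorem 6.1 therefore puts $\mathrm{Sub}(\Lambda)$ in P/poly.

Finally, let $\phi\to\heartsuit\rho$ be the path rule for an arbitrary $m\ge1$. Its graph is a single path, so the rule is valid iff $m\in Q$. It is valid iff
$$\{a_i\wedge a_{i+1}\sqsubseteq B:i<l\}\models\phi_r\sqsubseteq\heartsuit_rB.$$
Indeed, a one-step countermodel $t\in T\mathcal PV$ yields a countermodel on $\mathcal PV$ in which $B$ is interpreted as $\rho$ and all transitions are $t$. Hence $\mathrm{Sub}(\Lambda)$ is undecidable. ∎
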